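\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\uM}{\underline M}
\newcommand{\oM}{\overline M}

\title[Uniqueness beyond blow-up]{Uniqueness and non-uniqueness beyond blow-up for non-autonomous scalar conservation laws with viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For smooth bounded drifts, the solutions of
\begin{equation*}
u_t+(b(t,x)u^{1+k})_x=u_{xx}
\end{equation*}
can blow up exactly when $k>2$. We determine when they have a unique continuation. Mass preserving measure solutions exist globally for every $k$, and they are unique for all drifts of class $C^s$ if and only if $k\le\min\{1+s,4\}$. Smooth drifts therefore have a second critical exponent: for $2<k\le4$ Dirac masses form but the evolution remains determined, while for $k>4$ one smooth datum can have two different continuations.
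\end{abstract}

\maketitle

\section{Introduction}

This paper is about what happens after blow-up to the solutions of
\begin{equation}\label{eq:pde}
\begin{cases}
u_t+(b(t,x)u^{1+k})_x=u_{xx},\qquad x\in\R,\ t>0,\\
u(0,x)=u_0(x).
\end{cases}
\end{equation}
Our standing assumptions are the following:
\begin{enumerate}
\item $k>0$, and $u_0\in L^1(\R)\cap L^\infty(\R)$ is nonnegative, with mass $m=\|u_0\|_1>0$;
\item $b\in\Lambda^s$ for some $s>0$. If $j$ is the integer with $j<s\le j+1$, this means that the derivatives of $b$ in $(t,x)$ up to order $j$ are bounded on $[0,\infty)\times\R$, and those of order $j$ are H\"older continuous with exponent $s-j$. Thus $\Lambda^1$ consists of the bounded Lipschitz functions, and $\Lambda^3=C^{2,1}$.
\end{enumerate}

Guidolin, Sch\"utz, Ziebell and Zingano \cite{GSZZ} proved global existence for Lipschitz drifts and $k<2$, and asked about larger exponents. The answer was given by Bianchini and Leccese \cite{BL}: if $b_x$ is bounded in weak-$L^p$, $1<p\le\infty$, then solutions are global for $k\le2-\frac1p$, and above this value some of them blow up in finite time. Since the mass is conserved, blow-up need not be the end of the evolution. The question we settle is whether the equation still determines the solution afterwards.

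The distributional formulation does not help here. Already for $b=-x$ and the stationary density $u=(kx^2/2)^{-1/k}$, the term $bu^{1+k}$ is not locally integrable. We work instead with \emph{measure solutions}: curves of measures $\mu_t$ of mass $m$ whose distribution function is a possibly discontinuous viscosity solution of the integrated equation (Definition \ref{def:sol}). This class contains the limits of the problems obtained by truncating the nonlinearity or by perturbing $b$ and $u_0$ (Proposition \ref{prop:compact}). When the measure solution is unique, all these approximations converge to it.

\begin{theorem}\label{thm:A}
Problem \eqref{eq:pde} has a measure solution on $[0,\infty)$, and every measure solution agrees with the bounded solution as long as the latter exists. Moreover, given $b$ and $u_0$, the problem with drift $b+c$ has exactly one measure solution for all but countably many $c\in\R$.
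\end{theorem}

Our main result says when there are no exceptional drifts at all.

\begin{theorem}\label{thm:B}
The measure solution of \eqref{eq:pde} is unique for every $b\in\Lambda^s$ and every $u_0$ if and only if
\begin{equation*}
k\le\min\{1+s,4\}.
\end{equation*}
More precisely, the following holds.
\begin{enumerate}
\item If $k\le\min\{1+s,2\}$, the solution is unique and bounded on $[0,\infty)\times\R$.
\item If $2<k\le\min\{1+s,4\}$, the solution is unique. For almost every $t$, and for every $t$ if $k\le3$, it has the form
\begin{equation*}
\mu_t=u(t,x)\,dx+\sum_{i=1}^{n(t)}a_i(t)\,\delta_{\gamma_i(t)},\qquad b(t,\gamma_i(t))=0,\quad b_x(t,\gamma_i(t))<0,
\end{equation*}
with $n(t)<\infty$ and $u(t)$ locally bounded away from the points $\gamma_i(t)$.
\item If $k>\min\{1+s,4\}$, there are a compactly supported $b\in\Lambda^s$ and a constant $C$ such that every datum supported in $[-1,1]$ with $m>2C$ has two different measure solutions $\underline\mu,\overline\mu$. At time $t=2$ they satisfy
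\begin{equation*}
\underline\mu_2([1,\infty))\ge m-C,\qquad \overline\mu_2((-\infty,-1])\ge m-C.
\end{equation*}
For $k>4$ one can take $b$ smooth and equal to $4x((t-1)^2-x^2)$ on $[0,2]\times[-3,3]$.
\end{enumerate}
\end{theorem}

We call a point where $b=0$ and $b_x<0$ a \emph{sink}. The Dirac masses in Point (2) do occur: a sink concentrates almost all of a large datum placed near it (Proposition \ref{prop:atom}). In Point (3) two sinks collide and separate again, and the mass they carry can leave with either of them. The two solutions are the limits of solutions with drift $b+c$ as $c\to0^\pm$, so no admissibility condition can select one of them and retain continuous dependence on the drift (Remark \ref{rem:intrinsic}).

The exponent $4$ has a simple origin. The parabolic rescaling that preserves the mass replaces $b$ by $r^{1-k}b(r^2t,rx)$, so a zero of order $q$ is critical when $k=1+q$. Blow-up needs only a simple zero. Non-uniqueness, it turns out, needs a triple one:

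\begin{theorem}\label{thm:C}
Let $b\in\Lambda^s$ with $s>2$, and assume that $b$, $b_x$, $b_t$, $b_{xx}$ have no common zero. Then the measure solution of \eqref{eq:pde} is unique for every $k>0$ and every $u_0$.
\end{theorem}

For drifts in $\Lambda^s$ the picture is summarized in the table below, whose middle column is empty when $s\le1$.
\begin{table}[h]
\begin{tabular}{c|c|c}
$k\le\min\{1+s,2\}$ & $2<k\le\min\{1+s,4\}$ & $k>\min\{1+s,4\}$\\ \hline
no blow-up & Dirac masses may form, & continuation not unique\\
 & continuation always unique & in general
\end{tabular}
\end{table}

With $s=1-\frac1p$, the number $1+s$ is the critical exponent $2-\frac1p$ of \cite{BL}. Point (1) of Theorem \ref{thm:B} is a H\"older version of their global existence result. Point (3) shows that in their class of drifts uniqueness fails as soon as blow-up is possible (Remark \ref{rem:intrinsic}).

The closest earlier work on continuation concerns the bosonic Fokker--Planck equation, where the flux is $-xu(1+u^k)$ and blow-up was found by Toscani \cite{T}. Carrillo, Hopf and Rodrigo \cite{CHR} obtained a unique global continuation in one dimension through viscosity solutions for the inverse of the distribution function, and Hopf \cite{H} studied truncated problems in higher dimension, mainly for radial data. In these papers there is one fixed sink, and the comparison principle of \cite{CHR} uses the monotonicity of the drift. The results of \cite{BFZ} allow general drifts but do not go past blow-up. For viscous Hamilton--Jacobi equations with gradient blow-up on the boundary, the continuation is unique \cite{BD} and is described in detail in \cite{MS}. Angenent and Fila \cite{AF} observed, for a different equation, that interior gradient blow-up can defeat the comparison principle. For inviscid conservation laws with flux such as $xu^2$, non-uniqueness of unbounded entropy solutions is shown in \cite{GSV}. We are not aware of an earlier uniqueness or non-uniqueness theorem for \eqref{eq:pde} past blow-up with a general drift.

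\subsection{Structure of the paper}

Section \ref{s:prel} contains the definition of solution and two forms of the maximum principle.

In Section \ref{s:exist} we construct a minimal and a maximal solution as monotone limits of classical ones. We also prove Point (1) of Theorem \ref{thm:B}, with a conserved modulus of continuity as in \cite{KNV}.

Section \ref{s:reg} locates the singularities. The tool is the two-point method of Ishii and Lions \cite{IL}. We use it with test functions of bounded slope, in the spirit of \cite{Sa}, and once with a change of unknown as in \cite{Ba}. The delicate case is a quadratic zero of $b$. It is supercritical for $k>3$, and yet it is never singular, because mass flows through it.

Uniqueness is proved in Section \ref{s:uniq}. At the remaining singular points, a translation in space or in time strictly increases $b$, and this makes comparison possible for discontinuous solutions. Translations are used for a similar purpose in state constraint problems \cite{So}. The countability argument for Theorem \ref{thm:A} is modelled on the one for the fattening of level sets \cite{ES}.

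In Section \ref{s:non} we build barriers with a vertical tangent at a sink. They give both the formation of Dirac masses and Point (3) of Theorem \ref{thm:B}.

\section{Preliminaries}\label{s:prel}

We write $C,c$ for positive constants that may vary from one occurrence to the next, and $f\lesssim g$ for $f\le Cg$. Measures converge narrowly, that is, against bounded continuous functions. The class $C^{1,2}$ has one continuous derivative in $t$ and two in $x$. Parabolic cylinders are denoted by
\begin{equation*}
Q_r(t_0,x_0)=[t_0-r^2,t_0+r^2]\times[x_0-r,x_0+r].
\end{equation*}

\subsection{Measure solutions}

Given a narrowly continuous curve $t\mapsto\mu_t$ of nonnegative measures of mass $m$, set
\begin{equation*}
M^*(t,x)=\mu_t((-\infty,x]),\qquad M_*(t,x)=\mu_t((-\infty,x)).
\end{equation*}
As functions of $(t,x)$, $M^*$ is upper and $M_*$ is lower semicontinuous. Both are continuous at $(t,x)$ if $\mu_t(\{x\})=0$. They tend to $0$ and $m$ as $x\to-\infty$ and $x\to+\infty$, locally uniformly in $t$.

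\begin{definition}\label{def:sol}
Let $H(t,x,p)$ be continuous. A curve as above with $\mu_0=u_0\,dx$ is a \emph{measure solution with flux $H$} if $M^*$ is a viscosity subsolution and $M_*$ a viscosity supersolution of
\begin{equation}\label{eq:HJ}
M_t+H(t,x,M_x)=M_{xx}.
\end{equation}
That is, $\varphi_t+H(t,x,\varphi_x)\le\varphi_{xx}$ at each local maximum of $M^*-\varphi$ with $t>0$ and $\varphi\in C^{1,2}$, and the opposite inequality holds at each such local minimum of $M_*-\varphi$. A \emph{measure solution of \eqref{eq:pde}} is one with flux $b(t,x)|p|^{1+k}$.
\end{definition}

\begin{lemma}\label{lem:comp}
Let $U$ be a bounded upper semicontinuous subsolution of \eqref{eq:HJ} for $t>t_0$, and let $Z$ be a bounded classical supersolution, continuous up to $t_0$. Assume that $U\le Z$ at $t=t_0$ and that $\limsup_{|x|\to\infty}(U-Z)\le0$ locally uniformly in $t$. Then $U\le Z$. The symmetric statement holds for supersolutions.
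\end{lemma}

\begin{proof}
Otherwise $U-Z-\eta/(T-t)$ has a positive maximum with $t_0<t<T$, for suitable $T$ and $\eta>0$. This contradicts the definition of subsolution.
\end{proof}

\subsection{The two-point inequality}

Let $N\in C^{1,2}$ be nondecreasing in $x$, and let $\Psi(t,x,y)$ be of class $C^2$. Suppose that
\begin{equation}\label{eq:Phi}
N(t,y)-N(t,x)-\Psi(t,x,y)
\end{equation}
has a local maximum at $(t,x,y)$ with respect to $x$, $y$ and earlier times. Then $N_x(t,y)=\Psi_y$ and $N_x(t,x)=-\Psi_x$. Also $N_t(t,y)-N_t(t,x)\ge\Psi_t$, and the second variation along $(x-\varepsilon,y+\varepsilon)$ gives $N_{xx}(t,y)-N_{xx}(t,x)\le(\partial_y-\partial_x)^2\Psi$. Hence, if $N_t+bN_x^{1+k}=N_{xx}$ at the two points,
\begin{equation}\label{eq:two}
\Psi_t+b(t,y)\,\Psi_y^{1+k}-b(t,x)\,(-\Psi_x)^{1+k}\le(\partial_y-\partial_x)^2\Psi .
\end{equation}

\section{Global existence}\label{s:exist}

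\subsection{Compactness}

\begin{proposition}\label{prop:compact}
Let $\mu^j$ be measure solutions with fluxes $H_j$ and data $u_{0,j}$. Assume that $|H_j|\le C|p|^{1+k}$, that $H_j\to b|p|^{1+k}$ locally uniformly, and that $u_{0,j}\to u_0$ in $L^1$. Then the measures $\mu^j_t$ are tight, uniformly in $j$ and locally uniformly in $t$. A subsequence converges, locally uniformly in $t$, to a measure solution of \eqref{eq:pde}.
\end{proposition}

\begin{proof}
Let $m_j$ be the mass of $\mu^j$. Take a smooth nondecreasing $\phi$, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. With $C_\delta=C(\delta^{-2}+\delta^{-1-k})$, the function
\begin{equation*}
M_j^*(t_0,x_0)+m_j\,\phi\big((x-x_0)/\delta\big)+C_\delta(t-t_0)
\end{equation*}
is a classical supersolution that lies above $M_j^*$ at time $t_0$. Lemma \ref{lem:comp} and the symmetric argument give, for $t\ge t_0$,
\begin{align*}
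M_j^*(t,x_0-\delta)&\le M_j^*(t_0,x_0)+C_\delta(t-t_0),\\
(M_j)_*(t,x_0+\delta)&\ge (M_j)_*(t_0,x_0)-C_\delta(t-t_0).
\end{align*}
Large $\delta$ and $t_0=0$ give tightness, and small $\delta$ gives equicontinuity in the L\'evy metric. By the Ascoli--Arzel\`a theorem a subsequence converges to a curve $\mu$. The upper half-relaxed limit of $M_j^*$ is then $M^*$, and the lower half-relaxed limit of $(M_j)_*$ is $M_*$. Such limits of sub- and supersolutions are sub- and supersolutions of the limit equation \cite[Section 6]{CIL}.
\end{proof}

\subsection{Minimal and maximal solutions}

Let $B=\sup|b|$, and let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. For integers $n\ge\|u_0\|_\infty$ define
\begin{equation*}
H_n^\pm(t,x,p)=\big[(1-\chi(p/n))\,b(t,x)\pm B\chi(p/n)\big]\,|p|^{1+k}.
\end{equation*}
These fluxes equal $b|p|^{1+k}$ for $p\le n$, do not depend on $(t,x)$ for $p\ge2n$, and satisfy
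\begin{equation}\label{eq:order}
H_n^+\ge H_{n+1}^+\ge b|p|^{1+k}\ge H_{n+1}^-\ge H_n^-.
\end{equation}

The equation $u_t+H_n^\pm(t,x,u)_x=u_{xx}$ with datum $u_0$ has a local solution in $C_tL^1_x\cap L^\infty$, by the usual contraction argument for Duhamel's formula. Testing with the negative part of $u$ gives $u\ge0$. Testing with $(u-2n)_+$ gives $u\le2n$, because the flux term is then an exact derivative. So the solution is global, and its mass is $m$. Its distribution function solves \eqref{eq:HJ} with flux $H_n^\pm$. It is of class $C^{1,2}$ for $t>0$, by the interior $L^p$ and Schauder estimates for the heat equation \cite{Li}.

We call this function $\uM_n$ for the flux $H_n^+$, and $\oM_n$ for $H_n^-$. The same estimates show that, in any open set where $\partial_x\oM_n$ is bounded independently of $n$, the functions $\oM_n$ and their derivatives $\partial_t,\partial_x,\partial_x^2$ are locally H\"older continuous, uniformly in $n$. Finally, Duhamel's formula gives a time $T_0>0$ independent of $n$ such that
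\begin{equation}\label{eq:short}
\partial_x\uM_n,\ \partial_x\oM_n\le2\|u_0\|_\infty\qquad\text{for }t\le T_0.
\end{equation}

\begin{proposition}\label{prop:extremal}
There are measure solutions $\underline\mu,\overline\mu$ of \eqref{eq:pde} such that
\begin{equation*}
\uM_n(t,x)\nearrow\uM(t,x):=\underline\mu_t((-\infty,x)),\qquad \oM_n(t,x)\searrow\oM(t,x):=\overline\mu_t((-\infty,x]).
\end{equation*}
Every measure solution satisfies $\uM\le M_*\le M^*\le\oM$. If \eqref{eq:pde} has a bounded solution on $[0,T]$, every measure solution agrees with it there.
\end{proposition}

\begin{proof}
By \eqref{eq:order} and Lemma \ref{lem:comp}, the two sequences are monotone and $\uM_n\le M_*\le M^*\le\oM_n$. By Proposition \ref{prop:compact} the corresponding curves of measures converge to solutions. The limit of $\uM_n$ is lower semicontinuous and nondecreasing in $x$, so it is the left continuous distribution function. The case of $\oM_n$ is symmetric. A solution bounded by $n$ on $[0,T]$ solves both truncated problems, so its distribution function equals $\uM_n$ and $\oM_n$ there.
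\end{proof}

Uniqueness is thus equivalent to $\underline\mu=\overline\mu$, and by \eqref{eq:short} this equality holds on $[0,T_0]$.

From now on $N$ stands for either $\uM_n$ or $\oM_n$, and $u=N_x$. We can use \eqref{eq:two} for $N$ whenever the slopes $\Psi_y$ and $-\Psi_x$ are at most $n$. Our test functions will be Lipschitz and independent of $n$, so this holds for all large $n$, and we will not mention it again.

\subsection{The case without blow-up}

\begin{proposition}\label{prop:bounded}
If $s\le1$ and $k\le1+s$, the solution of \eqref{eq:pde} is bounded on $[0,\infty)\times\R$.
\end{proposition}

\begin{proof}
Let $[b]$ be the H\"older seminorm of $b$. Choose $\varepsilon>0$ with $[b]\varepsilon^k\le1$, and set $\delta=\min\{\frac12,m/\|u_0\|_\infty\}$. Let $\omega(z)=\varepsilon\log(1+z/z_0)$, where $z_0\le\frac12$ is so small that $\omega(\delta)\ge m$. By concavity $\omega(z)\ge\|u_0\|_\infty z$ on $[0,\delta]$.

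Take $\Psi=\omega(y-x)$ on $0\le t\le T$, $0\le y-x\le\delta$. If \eqref{eq:Phi} is positive somewhere, it has a maximum with $t>0$ and $0<y-x<\delta$. With $\zeta=y-x+z_0\le1$, inequality \eqref{eq:two} gives
\begin{equation*}
4\varepsilon\zeta^{-2}\le[b]\,\varepsilon^{1+k}\zeta^{s-1-k}\le\varepsilon\zeta^{-2},
\end{equation*}
which is absurd. Hence $u\le\varepsilon/z_0$, and for large $n$ the function $u$ solves \eqref{eq:pde}.
\end{proof}

Since $\Lambda^s\subset\Lambda^1$ for $s\ge1$, this proves Point (1) of Theorem \ref{thm:B}.

\section{Location of the singularities}\label{s:reg}

In this section $k>2$ and $s>1$, so that $b\in C^1$. A point with $t>0$ is \emph{regular} if $\partial_x\uM_n$ and $\partial_x\oM_n$ are bounded in a neighborhood of it, uniformly in $n$. The other points form the closed \emph{singular set} $\Sigma$, which lies in $\{t\ge T_0\}$. Outside $\Sigma$, the measures $\underline\mu$ and $\overline\mu$ have locally bounded densities.

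We will use the function $\omega(z)=z-z^2/2$ on $[0,\frac12]$, for which $\omega\ge\frac34z$, $\frac12\le\omega'\le1$ and $\omega''=-1$. We also set
\begin{equation*}
\mathcal T=\big\{(t,x,y):\ -1\le t\le0,\ |x|\le\tfrac12,\ 0\le y-x\le\tfrac12\big\}.
\end{equation*}

\subsection{Decay of the local mass}

\begin{lemma}\label{lem:eps}
Let $Q_r=Q_r(t_0,x_0)$ with $t_0\ge r^2$, and assume that $N(t,x_0+r)-N(t,x_0-r)\le a$ for $|t-t_0|\le r^2$. Let $0<\eta\le a$ satisfy
\begin{equation*}
\eta^kr^{1-k}\sup_{Q_r}|b|\le\varepsilon_0:=14^{-1-k}.
\end{equation*}
Then, for $n\ge14\eta/r$, $(t,x)\in Q_{r/2}$ and $0\le z\le r/4$,
\begin{equation*}
N(t,x+z)-N(t,x)\le a-\eta+6\eta z/r.
\end{equation*}
In particular, if one can take $\eta=a$, then $u\le6a/r$ in $Q_{r/2}$.
\end{lemma}

\begin{proof}
Translate the given point of $Q_{r/2}$ to the origin, and rescale parabolically so that $r/2$ becomes $1$. The new drift satisfies $\eta^k|b|\le2^{k-1}\varepsilon_0=7^{-1-k}/4$. On $\mathcal T$ take
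\begin{equation*}
\Psi=a-\eta+\eta\,[\,3\omega(y-x)+4x^2-t\,].
\end{equation*}
Then $\Psi\ge0$ everywhere, and $\Psi\ge a$ where $t=-1$, $|x|=\frac12$ or $y-x=\frac12$. So \eqref{eq:two} applies at a positive maximum of \eqref{eq:Phi}. Both slopes are at most $7\eta$ there, and we get
\begin{equation*}
-\eta-\tfrac12\eta\le(-12+8)\eta,
\end{equation*}
a contradiction. Thus \eqref{eq:Phi} is nonpositive, and we evaluate it at $t=x=0$.
\end{proof}

\begin{corollary}\label{cor:far}
For every $T$ there is $R$ such that $u$ is bounded on $[0,T]\times\{|x|\ge R\}$, uniformly in $n$. In particular $\Sigma\cap\{t\le T\}$ is compact.
\end{corollary}

\begin{proof}
For $t\le T_0$ use \eqref{eq:short}. For later times apply Lemma \ref{lem:eps} with $r=\sqrt{T_0}$ and $\eta=a$ small. The hypothesis holds for large $|x_0|$ by the tightness in Proposition \ref{prop:compact}.
\end{proof}

\subsection{Regular points}

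\begin{proposition}\label{prop:regular}
A point $(t_0,x_0)$ with $t_0>0$ is regular in each of the following cases:
\begin{enumerate}
\item $\sup_{Q_r(t_0,x_0)}|b|\lesssim r^{k-1}$ as $r\to0$;
\item $b\ne0$ at the point;
\item $b=0$ and $b_x>0$ at the point;
\item $b\in C^2$, and $b=b_x=b_t=0$, $b_{xx}\ne0$ at the point.
\end{enumerate}
\end{proposition}

In the proofs we may replace $N$ by $m-N(t,-x)$, which changes $b$ into $-b(t,-x)$. We may also replace it by $\lambda N$, which changes $b$ into $\lambda^{-k}b$. Point (4) is proved in Section \ref{ss:quad}.

\begin{proof}[Proof of Points (1)--(3)]
{\it Point (1).} One value of $\eta>0$ satisfies the smallness condition of Lemma \ref{lem:eps} for all small $r$. Use the lemma with $x=x_0-r/24$ and $z=r/12$. It turns a mass bound $a\ge\eta$ on $Q_r$ into the bound $a-\eta/2$ on $Q_{r/24}$. After finitely many steps the bound is at most $\eta$, and the last assertion of the lemma applies.

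\medskip\noindent{\it Point (2).} By reflection we may assume that $b\ge\beta>0$ near the point. Translate any sufficiently close point to the origin and rescale by a fixed factor, so that $b\ge\beta$ on $[-1,0]\times[-1,1]$, with a new $\beta$. The function $W=\log(1+N)$ takes values in $[0,K]$, where $K=\log(1+m)$. Where $u\le n$ it solves
\begin{equation*}
W_t+b\,e^{kW}W_x^{1+k}=W_{xx}+W_x^2.
\end{equation*}
Fix an even integer $j\ge k+1$. For large $A$ take on $\mathcal T$
\begin{equation*}
\Psi=A\omega(y-x)+K(2x)^j-Kt.
\end{equation*}
Suppose that $W(t,y)-W(t,x)-\Psi$ has a positive maximum. As in Lemma \ref{lem:eps}, it is not on the parabolic boundary of $\mathcal T$. At this point set
\begin{equation*}
D=W(t,y)-W(t,x),\qquad p=W_x(t,y)\in[A/2,A],\qquad q=W_x(t,x).
\end{equation*}
From $D>\Psi$ we get $y-x\le CD/A$ and $|p-q|\le CD^{1-1/j}$. The argument that gave \eqref{eq:two} now gives
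\begin{equation*}
b(t,y)e^{kW(t,y)}p^{1+k}-b(t,x)e^{kW(t,x)}q^{1+k}\le-4A+C+p^2-q^2.
\end{equation*}
Since $b$ is Lipschitz,
\begin{equation*}
b(t,y)e^{kW(t,y)}-b(t,x)e^{kW(t,x)}\ge k\beta D-CD/A.
\end{equation*}
Hence, for large $A$, Young's inequality yields
\begin{equation*}
cDA^{1+k}+4A\le C+CA^kD^{1-1/j}\le C+cDA^{1+k}+CA^{1+k-j}.
\end{equation*}
The constants do not depend on $A$ or $n$, so this is false for large $A$. Therefore $W_x(0,0)\le A$.

\medskip\noindent{\it Point (3).} Choose a rectangle $I\times[x_1,x_2]$ around the point, with $x_2-x_1\le\frac12$, such that $b_x\ge0$ in it and $b\ne0$ on its lateral sides. By Point (2), $u\le L$ on these sides. For $[t'-\delta,t']\subset I$, $t\in[t'-\delta,t']$ and $x_1\le x\le y\le x_2$, take
\begin{equation*}
\Psi=A\omega(y-x)+m(t'-t)/\delta,\qquad A>2L+m/\delta.
\end{equation*}
A positive maximum of \eqref{eq:Phi} has $x<y$ and $t>t'-\delta$. It cannot have $x=x_1$ or $y=x_2$, because $A\omega'>L$ and moving that point inwards would increase \eqref{eq:Phi}. Since $b(t,y)\ge b(t,x)$, inequality \eqref{eq:two} gives $-m/\delta\le-4A$, which is false. So $u(t',\cdot)\le A$ on $[x_1,x_2]$.
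\end{proof}

\subsection{Quadratic zeros}\label{ss:quad}

We compare $u$ with a profile whose flux through the zero is large and increases from left to right. Fix $\sigma$ with
\begin{equation*}
\frac2{1+k}<\sigma<\frac2k.
\end{equation*}
Note that $\sigma<1$ and $1<\sigma k<2$. At a corner, $F'$ denotes the right derivative.

\begin{lemma}\label{lem:profile}
There is a positive, continuous, piecewise $C^2$ function $F$ on $\R$ with the following properties. It equals $K|\xi|^{-\sigma}$ near $-\infty$, for some $K>0$, and it equals $1$ on $[1,\infty)$. The flux $\mathcal F=\xi^2F^{1+k}-F'$ has no negative jumps, and
\begin{equation}\label{eq:profile}
|F'|\lesssim\frac F{1+|\xi|},\qquad \mathcal F\gtrsim(1+\xi^2)F^{1+k},\qquad \mathcal F'\gtrsim(1+|\xi|)F^{1+k}.
\end{equation}
\end{lemma}

\begin{proof}
Let $g(\xi)=(1+e^{\xi-1})/2$, and solve
\begin{equation*}
G'=\xi^2G^{1+k}-g,\qquad G(1)=1,
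\end{equation*}
for $\xi\le1$. Since $G'<0$ where $G=0$, the solution stays positive. Since $G'\ge-1$, it exists on all of $(-\infty,1]$. Moreover $G'(1)=0$.

Choose $c_0<G(-1)$ with $0<c_0^{1+k}\le\frac12$. We claim that $G>c_0|\xi|^{-2/(1+k)}$ for $\xi\le-1$. Indeed, at the largest point of equality we would have $G'>0$, while the equation gives $G'=c_0^{1+k}-g<0$.

Now take $K>G(-1)$ with $2K^{-k}<\sigma(1+k)-2$. Since $\sigma>2/(1+k)$, there is a largest $\xi_0<-1$ at which $G=K|\xi|^{-\sigma}$. Define
\begin{equation*}
F=K|\xi|^{-\sigma}\ \text{ on }(-\infty,\xi_0],\qquad F=G\ \text{ on }[\xi_0,1],\qquad F=1\ \text{ on }[1,\infty).
\end{equation*}
We have $G<K|\xi|^{-\sigma}$ on $(\xi_0,-1]$, so $F'$ does not jump up at $\xi_0$. It is continuous at $1$. On the second and third pieces $\mathcal F$ equals $g$ and $\xi^2$, and \eqref{eq:profile} is clear. On the first piece $|\xi|^3F^k\ge K^k$, and so
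\begin{equation*}
\mathcal F\ge(1-K^{-k})\,\xi^2F^{1+k},\qquad \mathcal F'\ge\big(\sigma(1+k)-2-2K^{-k}\big)|\xi|F^{1+k}.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:regular}, Point (4)]
We may assume that the point is the origin and that $b_{xx}(0,0)=2$.

\medskip\noindent{\it Step 1: the rescaled profile.} Given a small $\varepsilon>0$, Taylor's formula provides $\rho,\kappa>0$ such that, for all small $\ell>0$,
\begin{equation*}
|b-x^2|\le\varepsilon(x^2+\ell^2),\qquad|b_x-2x|\le\varepsilon(|x|+\ell)\qquad\text{if }|x|\le\rho,\ |t|\le\tau:=\kappa\ell.
\end{equation*}
Set
\begin{equation*}
F_\ell(x)=\ell^{-3/k}F(x/\ell),\qquad J=bF_\ell^{1+k}-F_\ell'=\ell^{-1-3/k}\mathcal F(x/\ell)+(b-x^2)F_\ell^{1+k}.
\end{equation*}
By \eqref{eq:profile} we can fix $\varepsilon$ so that, in this rectangle, $J$ is nondecreasing in $x$ and
\begin{equation}\label{eq:J}
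J\ge c(x^2+\ell^2)F_\ell^{1+k},\qquad 2^{k+1}(1+k)\,bF_\ell^{1+k}\ge-J.
\end{equation}
Now $\rho$ and $\kappa$ are fixed, and constants may depend on them. Since $b(0,\pm\rho)>0$, Point (2) gives $u(t,\pm\rho)\le L$ for small $|t|$. On the other hand $F_\ell(\pm\rho)\to\infty$ as $\ell\to0$. So we may assume that $F_\ell(\pm\rho)>L$.

Let $\Gamma=\ell^{\sigma-3/k}$ and $\Theta(y)=m+\int_{-\rho}^yF_\ell$. We claim that
\begin{equation}\label{eq:rate}
J(t,y)\ge c_1\Gamma^k\,\Theta(y).
\end{equation}
Indeed, $J(t,y)\ge J(t,-\rho)\gtrsim\Gamma^{1+k}$, and $\Theta(y)\lesssim\Gamma$ for $y\le\ell$. For $y\ge\ell$ we have $\Theta(y)\lesssim\Gamma+\ell^{-3/k}y$. There \eqref{eq:J} also gives $J\gtrsim\ell^{-2}\cdot\ell^{-3/k}y$, and $\ell^{-2}\ge\Gamma^k$.

\medskip\noindent{\it Step 2: the excess of mass is flushed out.} Let $\lambda=c_1\Gamma^k/4$ and $E(t)=e^{-\lambda(t+\tau)}$. We prove that
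\begin{equation}\label{eq:flush}
N(t,y)-N(t,x)\le\int_x^yF_\ell+E(t)\Theta(y)\qquad\text{for }|t|\le\tau,\ -\rho\le x\le y\le\rho.
\end{equation}
If not, the difference of the two sides has a positive maximum, with $t>-\tau$ and $x<y$. Since $F_\ell(\pm\rho)>L$, it has $-\rho<x$ and $y<\rho$. At this point
\begin{align*}
u(t,x)&=F_\ell(x),& u_x(t,x)&\ge F_\ell'(x),\\
u(t,y)&=(1+E)F_\ell(y),& u_x(t,y)&\le(1+E)F_\ell'(y).
\end{align*}
At a corner of $F_\ell$ these inequalities follow from the Taylor expansion on the right. Hence $N_t(t,x)\ge-J(t,x)\ge-J(t,y)$. Moreover $0\le(1+E)^{1+k}-(1+E)\le2^k(1+k)E$, so by \eqref{eq:J}
\begin{align*}
N_t(t,y)&\le-(1+E)J(t,y)-\big[(1+E)^{1+k}-(1+E)\big]\,b(t,y)F_\ell^{1+k}(y)\\
&\le-(1+E/2)J(t,y).
\end{align*}
Maximality in time now gives
\begin{equation*}
-\lambda E\,\Theta(y)\le N_t(t,y)-N_t(t,x)\le-\tfrac12EJ(t,y),
\end{equation*}
which contradicts \eqref{eq:rate}.

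\medskip\noindent{\it Step 3: conclusion.} We have $\lambda\tau=c\,\ell^{\sigma k-2}$ with $\sigma k<2$. So on $|t|\le\tau/2$ the function $E$ is smaller than any power of $\ell$ as $\ell\to0$. Let $r=\theta\ell$, with $\theta\in(0,1)$ fixed. For small $\ell$ we have $r^2\le\tau/2$, and \eqref{eq:flush} gives
\begin{equation*}
N(t,r)-N(t,-r)\le a:=C\theta\ell^{1-3/k}\qquad\text{for }|t|\le r^2,
\end{equation*}
with $C$ independent of $\theta$. Since $\sup_{Q_r}|b|\le Cr^2$, we obtain
\begin{equation*}
a^kr^{1-k}\sup_{Q_r}|b|\le C\theta^3.
\end{equation*}
Choose first $\theta$ and then $\ell$ small, and apply Lemma \ref{lem:eps} with $\eta=a$.
\end{proof}

\section{Uniqueness}\label{s:uniq}

\subsection{Doubling of the space variable}

For $h>0$ fix a smooth $\phi_h$ such that $\phi_h=0$ on $(-\infty,-h]$, $\phi_h=m$ on $[-h/2,\infty)$, and $0\le\phi_h'\le4m/h$.

\begin{lemma}\label{lem:double}
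Let $P:[t_1,t_2]\times\R\to[0,m]$ be continuous, of class $C^{1,2}$ for $t>t_1$, and such that $P\to0$ uniformly as $x\to-\infty$. Let $\eta>0$ and $n\ge4m/h$, and set
\begin{equation*}
\Phi(t,x,y)=P(t,x)-\uM_n(t,y)-\phi_h(x-y)-\eta(1+t-t_1).
\end{equation*}
Assume that $\Phi$ is negative for $t=t_1$ and positive somewhere. Then there are $t>t_1$ and $x<y\le x+h$ such that $p=P_x(t,x)\in[0,n]$ and
\begin{equation}\label{eq:double}
P_t(t,x)-P_{xx}(t,x)+b(t,y)\,p^{1+k}\ge\eta.
\end{equation}
\end{lemma}

\begin{proof}
The function $\Phi$ is negative for $y\le x+h/2$, and nonincreasing in $y$ for $y\ge x+h$. In the remaining strip it is negative for large $|x|$. So it has a global maximum with $t>t_1$ and $x<y\le x+h$. There
\begin{equation*}
p=\phi_h'(x-y)=\partial_x\uM_n(t,y),\qquad P_{xx}(t,x)\le\partial_x^2\uM_n(t,y),\qquad P_t(t,x)\ge\partial_t\uM_n(t,y)+\eta.
\end{equation*}
The equation for $\uM_n$ gives \eqref{eq:double}.
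\end{proof}

We now indicate the drift by a superscript.

\begin{proposition}\label{prop:strict}
For all $s,k>0$ and $c>0$, we have $\oM^{\,b+c}\le\uM^{\,b}$ almost everywhere.
\end{proposition}

\begin{proof}
Use Lemma \ref{lem:double} with $t_1=0$ and $P=\oM_n^{\,b+c}$. Inequality \eqref{eq:double} would read
\begin{equation*}
(b(t,y)-b(t,x)-c)\,p^{1+k}\ge\eta,
\end{equation*}
which is impossible for small $h$. Hence $\Phi\le0$. Take $y=x+h$, and let $n\to\infty$, $\eta\to0$ and $h\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The first assertion is contained in Proposition \ref{prop:extremal}. By Proposition \ref{prop:strict}, the open intervals
\begin{equation*}
\Big(\iint\uM^{\,b+c}e^{-t-|x|}\,dx\,dt,\ \iint\oM^{\,b+c}e^{-t-|x|}\,dx\,dt\Big),\qquad c\in\R,
\end{equation*}
are pairwise disjoint. So only countably many of them are nonempty. For every other $c$ we have $\underline\mu=\overline\mu$.
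\end{proof}

\subsection{A criterion for uniqueness}

\begin{theorem}\label{thm:criterion}
Let $k>2$ and $s>1$. Assume that $b_x$ and $b_t$ have no common zero on $\Sigma$. Then $\underline\mu=\overline\mu$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:regular}, at each point of $\Sigma$ we have $b=0$ and
\begin{equation}\label{eq:alt}
\text{either }b_x<0,\qquad\text{or }b_x=0\text{ and }b_t\ne0.
\end{equation}
Let $t_0\ge T_0$ be the supremum of the times up to which $\underline\mu=\overline\mu$, and suppose that $t_0<\infty$. For $t<t_0$ we write $\mu_t$, $M^*$, $M_*$ for the common solution and its distribution functions.

\medskip\noindent{\it Step 1: decomposition of the singular set.} The slice $S=\{x:(t_0,x)\in\Sigma\}$ is compact. Its compact subset $S_0$, where $b_x=0$, lies in the open set $\{b_t(t_0,\cdot)\ne0\}$. The points of $S\setminus S_0$ are simple zeros of $b(t_0,\cdot)$, so there are at most countably many. Therefore $S_0$ is covered by the interiors of finitely many disjoint compact intervals $I_j$, whose endpoints are not in $S$ and on which $b_t(t_0,\cdot)$ has a constant sign $e_j\in\{\pm1\}$.

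By compactness there are $\delta\in(0,t_0/2)$ and $c>0$ such that the closed $\delta$-neighborhoods $I_j'$ of the $I_j$ are disjoint and, for $|t-t_0|\le2\delta$:
\begin{enumerate}
\item[(i)] $e_jb_t(t,x)\ge c$ for $x\in I_j'$;
\item[(ii)] $(t,x)\notin\Sigma$ if $x$ is within distance $2\delta$ of an endpoint of some $I_j$;
\item[(iii)] $b_x(t,x)<0$ if $(t,x)\in\Sigma$ and $x\notin\bigcup I_j$.
\end{enumerate}
The points in (iii) form a compact set. Let $U$ be a bounded open neighborhood of this set, whose closure lies in $\{b_x<0\}$ and does not meet $\R\times\bigcup I_j'$.

\medskip\noindent{\it Step 2: choice of the starting time.} Where $b_t\ne0$, the zero set of $b$ is locally a $C^1$ graph $t=g(x)$, and $b_x$ vanishes on it exactly where $g'=0$. By Sard's lemma, the times in $[t_0-\delta,t_0]$ at which $b(t,\cdot)$ has a multiple zero in $\bigcup I_j$ form a closed null set. So on some open subinterval of $(t_0-\delta,t_0)$ all these zeros are simple, and they lie on finitely many $C^1$ curves $x=\gamma_i(t)$.

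The functions $a_i(t)=M_*(t,\gamma_i(t))$ are lower semicontinuous, hence continuous at a residual set of times. Let $t_1$ be a common point of continuity. We claim that
\begin{equation}\label{eq:start}
\limsup_{\tau\searrow0}\ \sup_{x\in I_j'}\big[M^*(t_1+e_j\tau,x)-M_*(t_1,x)\big]\le0.
\end{equation}
It is enough to consider sequences $\tau\searrow0$ and $x\to\bar x$. If $\bar x$ is not an atom of $\mu_{t_1}$, the claim follows from semicontinuity. If it is an atom, then $(t_1,\bar x)\in\Sigma$. So $\bar x=\gamma_i(t_1)$ for some $i$, by (ii), and $b_x(t_1,\bar x)<0$, by \eqref{eq:alt}. The derivative $\gamma_i'(t_1)=-b_t/b_x$ has the sign $e_j$, and therefore $\gamma_i(t_1+e_j\tau)>\bar x$ for small $\tau$.

For $x>\bar x$ we have $M_*(t_1,x)\ge M^*(t_1,\bar x)$, and we conclude by the upper semicontinuity of $M^*$. For $x\le\bar x$ we have
\begin{equation*}
M^*(t_1+e_j\tau,x)\le a_i(t_1+e_j\tau)\longrightarrow a_i(t_1)=M_*(t_1,\bar x),
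\end{equation*}
and we conclude by the lower semicontinuity of $M_*$.

\medskip\noindent{\it Step 3: the translated solution.} Let $\chi_j$ be smooth, with $0\le\chi_j\le1$, equal to $1$ near $I_j$ and supported in $I_j'$. Fix $\eta>0$. For small $\tau>0$ put $h=c\tau/(1+\|b_x\|_\infty)$ and, on $[t_1,t_0+\delta]\times\R$,
\begin{equation*}
P_n(t,x)=\oM_n(t,x)+\sum_j\chi_j(x)\big[\oM_n(t+e_j\tau,x)-\oM_n(t,x)\big].
\end{equation*}
Let $\Phi_n$ be the corresponding function of Lemma \ref{lem:double}. It is nonincreasing in $n$.

For $x<y$ we have $M^*(t_1,x)\le M_*(t_1,y)$. Together with \eqref{eq:start}, this gives $\lim_n\Phi_n(t_1,\cdot,\cdot)\le-\eta/2$ if $\tau$ is small. The compact sets
\begin{equation*}
\{(x,y):\ x\le y\le x+h,\ \Phi_n(t_1,x,y)\ge0\}
\end{equation*}
decrease and have empty intersection. Hence $\Phi_n(t_1,\cdot,\cdot)<0$ for large $n$.

\medskip\noindent{\it Step 4: comparison.} We show that \eqref{eq:double} is impossible if $\tau$ is small and $n$ is large.

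If $x\in I_j$, then $\partial_tP_n-\partial_x^2P_n=-b(t+e_j\tau,x)p^{1+k}$. By (i) and the choice of $h$,
\begin{equation*}
b(t+e_j\tau,x)\ge b(t,x)+c\tau\ge b(t,y).
\end{equation*}
So the left side of \eqref{eq:double} is nonpositive.

If $(t,x)\in U$, then $P_n=\oM_n$ near this point, and $b(t,x)\ge b(t,y)$ for small $h$. Again the left side is nonpositive.

The closure of the remaining set of points $(t,x)$ does not meet $\Sigma$. By Corollary \ref{cor:far}, $\partial_x\oM_n\le L$ on this set, with $L$ independent of $n$ and $\tau$. On $I_j'\setminus I_j$ we use (ii) and the uniform Schauder estimates. They show that $P_n-\oM_n$ and its derivatives $\partial_t,\partial_x,\partial_x^2$ tend to zero as $\tau\to0$, uniformly in $n$. The left side of \eqref{eq:double} is therefore at most
\begin{equation*}
o(1)+\|b_x\|_\infty\,h\,(L+1)^{1+k},
\end{equation*}
which is less than $\eta$ for small $\tau$.

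By Lemma \ref{lem:double} we conclude that
\begin{equation*}
P_n(t,x)\le\uM_n(t,x+h)+\eta(1+t-t_1).
\end{equation*}
Let $n\to\infty$, then $\tau\to0$, then $\eta\to0$. We obtain $\oM(t,x)\le\uM(t,x)$ whenever $t_1\le t\le t_0+\delta$ and $x$ is an atom of neither measure. So $\underline\mu=\overline\mu$ up to time $t_0+\delta$, against the definition of $t_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}, Point (2)]
Here $b\in\Lambda^{k-1}$. Consider a point where $b=b_x=0$, and take it as the origin.

If $k\le3$, then $|b|\lesssim|x|^{k-1}+|t|$, which is $O(r^{k-1})$ on $Q_r$. The point is regular by Point (1) of Proposition \ref{prop:regular}.

Now let $3<k\le4$, and suppose that also $b_t=0$. If $b_{xx}\ne0$, the point is regular by Point (4) of the same proposition. If $b_{xx}=0$, then $|b|\lesssim|x|^{k-1}+|t|(|x|+|t|)$. This is $O(r^{k-1})$ on $Q_r$ because $k\le4$, so the point is again regular.

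Theorem \ref{thm:criterion} now gives uniqueness. For $k\le3$ all singular points are sinks. For $3<k\le4$ the same is true at almost every time, by \eqref{eq:alt} and Sard's lemma as in Step 2 above. At such a time the slice of $\Sigma$ is compact and discrete, hence finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
For $k\le2$ use Proposition \ref{prop:bounded}. For $k>2$, Points (2) and (4) of Proposition \ref{prop:regular} show that the hypothesis of Theorem \ref{thm:criterion} holds.
\end{proof}

\section{Concentration and non-uniqueness}\label{s:non}

\subsection{Barriers with a vertical tangent}

\begin{lemma}\label{lem:wall}
Let the datum be prescribed at time $t_0$, and let $\gamma:[t_0,t_1]\to\R$ be continuous. Let $Z\ge0$ be continuous on $\mathcal D=\{t_0\le t\le t_1,\ x\le\gamma(t)\}$, with $Z\ge\uM$ at $t=t_0$. Assume that one of the following holds at each point of $\mathcal D$ with $t>t_0$:
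\begin{enumerate}
\item $x<\gamma(t)$, $Z$ is of class $C^{1,2}$ near the point, and $Z_t+b|Z_x|^{1+k}-Z_{xx}>0$;
\item the left derivative of $Z$ in $x$ is $+\infty$;
\item $x<\gamma(t)$, and the left derivative of $Z$ in $t$ is $+\infty$.
\end{enumerate}
Then $\uM\le Z$ in $\mathcal D$.
\end{lemma}

\begin{proof}
Otherwise $\uM_n-Z$ has a positive maximum on $\mathcal D$ with $t>t_0$, for some $n$. Cases (2) and (3) cannot occur there, because $\uM_n$ is differentiable. Case (1) cannot occur because $H_n^+\ge b|p|^{1+k}$.
\end{proof}

\begin{proposition}\label{prop:atom}
Let $k>2$ and $s>1$, and assume that the measure solutions with drift $b$ are unique. Let $(0,0)$ be a sink, and let $\gamma(t)$ be the curve of zeros of $b$ through it. For every $\varepsilon>0$ there are $\delta,t_1,C>0$ such that, for every datum supported in $[-\delta/2,\delta/2]$,
\begin{equation*}
\mu_{t_1}(\{\gamma(t_1)\})\ge(1-\varepsilon)m-C.
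\end{equation*}
\end{proposition}

\begin{proof}
We may assume that $m$ is large. Put $z=\gamma(t)-x$, and choose $\delta$ so that $b\ge cz$ for $0\le z\le\delta$ and small $t$. Let
\begin{equation*}
P(z)=\big(\delta^{1-2/k}-z^{1-2/k}\big)_+^3,\qquad F=-P'.
\end{equation*}
Near $z=0$ both $|P''|$ and $zF^{1+k}$ are of order $z^{-1-2/k}$. Hence, for $z>0$ and any $\theta>0$,
\begin{equation*}
|\gamma'|F+|P''|\le C_0(1+zF^{1+k}),\qquad P\le\theta+C_\theta\,zF^{1+k}.
\end{equation*}
Define $Z=A(t)P(z)+a(t)$, where
\begin{equation*}
A'=-\frac c{2C_\theta}A^{1+k},\quad A(0)=\frac m{P(\delta/2)},\qquad a'=1+C_0A+\theta|A'|,\quad a(0)=0.
\end{equation*}
If $t_1$ is small and $m$ is large, then $A^k\ge2C_0/c$ on $[0,t_1]$. Therefore, for $z>0$,
\begin{equation*}
Z_t+bZ_x^{1+k}-Z_{xx}\ge A'P+a'+\tfrac c2A^{1+k}zF^{1+k}-C_0A\ge1.
\end{equation*}
So Lemma \ref{lem:wall} applies. Since $A(t)\le Ct^{-1/k}$ with $C$ independent of $m$, it gives
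\begin{equation*}
\mu_{t_1}((-\infty,\gamma(t_1)))\le Z(t_1,\gamma(t_1))\le C+\theta m/P(\delta/2).
\end{equation*}
By reflection and uniqueness, a bound of the same form holds on the right of $\gamma(t_1)$. It remains to take $\theta$ small.
\end{proof}

\subsection{Two colliding sinks}

Let $0<s\le3$ and $k>1+s$. It is convenient to translate time, so that the datum is given at $t=-1$. Set
\begin{equation*}
r=\sqrt{t^2+x^2},\qquad w=\frac{x^2-t^2}{r^2},\qquad v=\frac{2tx}{r^2},\qquad\alpha=\min\{2,1+s\},\qquad\nu=\frac{1+s}k.
\end{equation*}
Then $v^2+w^2=1$ and $\alpha/k\le\nu<1$. We take a drift that is odd in $x$ and satisfies
\begin{equation}\label{eq:drift}
b=-V_x,\qquad V=r^{1+s}|w|^\alpha,\qquad\text{on }[-1,1]\times[-3,3].
\end{equation}
It is extended by multiplying $-V_x$ with a smooth, compactly supported cutoff, even in $x$.

The function $V_x$ is homogeneous of degree $s$. Away from the origin it is smooth if $s\ge1$, and $s$-H\"older continuous if $s<1$. Hence $b\in\Lambda^s$. For $s=3$ we have $V=(x^2-t^2)^2$, and $b$ is smooth. The potential $V$ has two wells of equal depth, along the lines $x=\pm t$.

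\begin{theorem}\label{thm:non}
For the drift \eqref{eq:drift} there is a constant $C_1$ such that, for every datum supported in $[-1,1]$,
\begin{equation*}
\underline\mu_1((-\infty,1))\le C_1,\qquad\overline\mu_1((-1,\infty))\le C_1.
\end{equation*}
In particular $\underline\mu\ne\overline\mu$ if $m>2C_1$.
\end{theorem}

\begin{proof}
Since $b$ is odd, the reflection $x\mapsto-x$ exchanges the minimal and the maximal solution. So it suffices to prove the first estimate. We apply Lemma \ref{lem:wall} with $\gamma(t)=t$ on $[-1,1]$. All estimates below are for $|t|\le1$ and $|x|\le3$. Define
\begin{equation*}
F_0=(kV)^{-1/k},\qquad F=F_0\,e^{-xw}.
\end{equation*}
Then $F$ is comparable to $r^{-\nu}|w|^{-\alpha/k}$. In particular $F\lesssim\big||x|-|t|\big|^{-\nu}$, so $F$ is integrable in $x$, uniformly in $t$.

\medskip\noindent{\it Step 1: the flux.} Away from the lines $x=\pm t$ we have $xw_x=1-w^2$ and
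\begin{equation*}
bF_0^k=\frac{\partial_xF_0}{F_0}=-\frac1k\Big(\frac{(1+s)x}{r^2}+\frac{\alpha w_x}w\Big).
\end{equation*}
Since $e^{-kxw}-1=-kxw\,(1+O(|w|))$, it follows that
\begin{equation*}
\frac{bF^{1+k}-F_x}F=\frac{\partial_xF_0}{F_0}\big(e^{-kxw}-1\big)+(xw)_x=\alpha+1+O(|w|).
\end{equation*}
Moreover $|w|F\lesssim r^{-\nu}\le|t|^{-\nu}$. Therefore
\begin{equation}\label{eq:flux}
bF^{1+k}-F_x\ge F-C|t|^{-\nu}.
\end{equation}

\medskip\noindent{\it Step 2: the time derivative.} The vector field $X=\partial_t+v\partial_x$ is tangent to both lines $x=\pm t$. A direct computation gives
\begin{equation*}
Xw=-\frac{4tx^2}{r^4}\,w,\qquad|Xr|\le2,\qquad|v_x|\lesssim\frac1r.
\end{equation*}
Hence $|F_t+(vF)_x|\lesssim F/r$. By homogeneity,
\begin{equation*}
\int_{-3}^3\frac Fr\,dx\lesssim\int_\R r^{-1-\nu}|w|^{-\alpha/k}\,dx=C|t|^{-\nu}.
\end{equation*}
Let $\zeta\ge0$ be smooth, with $\zeta=0$ on $(-\infty,-3]$ and $\zeta=1$ on $[-2,\infty)$. For $x\le t$ define the bounded continuous function
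\begin{equation*}
\Omega(t,x)=\int_{-\infty}^x\zeta(z)F(t,z)\,dz.
\end{equation*}
For $t\ne0$, $x<t$ and $x\ne-t$, we have
\begin{equation*}
\Omega_t+v\zeta F=\int_{-\infty}^x\big[(\zeta F)_t+(v\zeta F)_z\big]\,dz=O(|t|^{-\nu}).
\end{equation*}
When $-t<x<t$, this identity is justified by removing the interval $|z+t|<\varepsilon$ from the integral that defines $\Omega$. The resulting boundary terms are the values of $(1+v)F$ at $z=-t\pm\varepsilon$. They vanish as $\varepsilon\to0$, locally uniformly in $t>0$, because $1+v=O(w^2)$ there.

\medskip\noindent{\it Step 3: the barrier.} For $x\ge-2$ we combine Step 2 with \eqref{eq:flux} and $v\le1$. For $x\le-2$ the function $\Omega$ is smooth, with bounded derivatives. In both cases
\begin{equation*}
\Omega_t+b\,\Omega_x^{1+k}-\Omega_{xx}\ge-C_0|t|^{-\nu}.
\end{equation*}
Since $\nu<1$, the function
\begin{equation*}
Z(t,x)=\Omega(t,x)+(C_0+1)\int_{-1}^t|t'|^{-\nu}\,dt'
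\end{equation*}
is finite and continuous. It satisfies condition (2) of Lemma \ref{lem:wall} on the lines $x=\pm t$, condition (3) for $t=0$ and $x<0$, and condition (1) everywhere else. At $t=-1$ we have $\uM=0\le Z$ for $x\le-1$. Hence $\uM(1,1)\le Z(1,1)=:C_1$.
\end{proof}

Translating time back gives Point (3) of Theorem \ref{thm:B}; for $k>4$ we use the smooth drift corresponding to $s=3$. The proof of Theorem \ref{thm:B} is complete.

\begin{remark}\label{rem:intrinsic}
By Propositions \ref{prop:compact} and \ref{prop:strict}, any solutions with drift $b+c$ converge to $\underline\mu$ as $c\searrow0$, and to $\overline\mu$ as $c\nearrow0$. By Theorem \ref{thm:A}, $c$ can be taken so that these solutions are unique. Hence no choice of one measure solution for each drift is continuous at the drift \eqref{eq:drift}, even in the $C^\infty$ topology when $s=3$.

For $s\le1$ this drift satisfies $|b_x|\lesssim\big||x|-|t|\big|^{s-1}$. So $b_x$ is bounded in weak-$L^p$ with $p=1/(1-s)$, and the condition $k>1+s$ is exactly the supercritical condition $k>2-\frac1p$ of \cite{BL}.
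\end{remark}

\end{document}
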